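# A short proof of the characterization of degree-one Nullstellensatz certificates for 3-coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Loera, Hillar, Malkin and Omar characterized the graphs whose 3-coloring equations have a degree-one Nullstellensatz certificate over $\mathbb F_2$. We give a short, self-contained proof. Each side of their equivalence fails exactly when the graph has an orientation in which every triangle is cyclic and every 4-cycle has an even number of forward edges. The later characterization of Li, Lowenstein and Omar follows in a few more lines.

## 1. The theorem

Let $G=(V,E)$ be a simple graph with $V=\{1,\dots,n\}$. Bayer's encoding of 3-colorability [1], taken over $\mathbb F_2$ as in [3], consists of the polynomials
$$p_i=x_i^3+1\quad(i\in V),\qquad q_{ij}=x_i^2+x_ix_j+x_j^2\quad(ij\in E).$$
A *degree-one certificate* is an identity
$$\sum_{i\in V}\alpha_ip_i+\sum_{ij\in E}\beta_{ij}q_{ij}=1$$
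in $\mathbb F_2[x_1,\dots,x_n]$ in which all $\alpha_i$ and $\beta_{ij}$ have degree at most one. It proves that $G$ is not 3-colorable, because a proper coloring by the three nonzero elements of $\mathbb F_4$ would make the left side zero.

Each edge $ij$ gives two *arcs*, $(i,j)$ and $(j,i)$. A *cell* is a set of arcs of one of the following two kinds:

- an *oriented partial 3-cycle* $\{(i,j),(j,k)\}$, where $ijk$ is a triangle;
- an *oriented chordless 4-cycle* $\{(i,j),(j,k),(k,l),(l,i)\}$, where $ijkl$ is an induced 4-cycle.

For a set $C$ of cells, $C_{(i,j)}$ denotes the set of cells in $C$ that contain the arc $(i,j)$.

We write an *orientation* of $G$ as a function $a$ from the arcs to $\mathbb F_2$ with $a_{ij}+a_{ji}=1$. Here $a_{ij}=1$ means that the edge points from $i$ to $j$. Call the orientation *even* if $a$ sums to $0$ over every cell. Equivalently, every triangle is cyclic and every chordless 4-cycle has an even number of forward edges.

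**Theorem.** *The following are equivalent.*

**(A)** *$G$ has a degree-one certificate.*

**(B)** *There is a set $C$ of cells such that*

1. *$|C_{(i,j)}|+|C_{(j,i)}|$ is even for every edge $ij$, and*
2. *$\sum_{ij\in E,\ i<j}|C_{(i,j)}|$ is odd.*

**(C)** *$G$ has no even orientation.*

*These conditions can be decided in polynomial time.*

### Previous work

The equivalence of (A) and (B), together with polynomial-time recognition, is Theorem 2.1 of De Loera, Hillar, Malkin and Omar [2]. This is the main theorem that we reprove. The later sections of [2], on Hamiltonicity and automorphisms, are independent of it.

The proof in [2] passes through five spanning sets of polynomials. It eliminates the cubes, then the square-free monomials in three cases, and then the monomials supported on non-edges. A separate two-way parity argument turns the last spanning set into (B).

Li, Lowenstein and Omar [7] simplified the criterion to one about undirected paths of length two. Their proof takes the first reductions from [2], carries out a similar three-case elimination, and then counts coefficients in both directions. These are the simplest arguments I know of in the literature.

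### What is new

The contributions are condition (C) and the proof through it. Instead of transforming certificates, we describe what obstructs them. An even orientation extends, by an explicit formula, to a solution of the linearized coloring equations. One identity, (P) below, proves both directions. The successive eliminations are no longer needed, and the parity conditions in (B) come from simply adding linear equations.

The ingredients have precedents. Linearization and its duality with certificates are standard; see [4, §2.2] and, for coloring, [9]. Romero's thesis [8], which I know only from its abstract, also uses duality to reprove known results on coloring certificates. Separating terms by degree modulo 3 appears in [5, Theorem 2.1]. Identity (P) is the linearized form of a polynomial that occurs midway through the eliminations in [2] and [7]. No result of these papers is used below.

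## 2. The proof

We use one fact from linear algebra.

> **Fact.** A finite system of linear equations over $\mathbb F_2$ is unsolvable if and only if some subset of its equations adds up to $0=1$.

### (B) ⇔ (C), and the algorithm

Let $\varepsilon_{ij}=1$ if $i<j$, and $\varepsilon_{ij}=0$ otherwise. The orientations are exactly the functions $a_{ij}=y_{ij}+\varepsilon_{ij}$, with one free bit $y_{ij}=y_{ji}$ for each edge. Such an orientation is even if and only if
$$\sum_{(i,j)\in c}y_{ij}=\sum_{(i,j)\in c}\varepsilon_{ij}\qquad\text{for every cell }c.$$
Add these equations over a set $C$ of cells. Condition 1 says that the left sides cancel, and Condition 2 says that the right sides add up to $1$. So the Fact gives (B) ⇔ (C).

The system has $|E|$ unknowns and $O(n^4)$ equations, so Gaussian elimination decides it in polynomial time.

### (A) ⇔ (C)

A certificate writes $1$ as a sum of polynomials of the forms $p_i$, $x_kq_{ij}$, $x_kp_i$ and $q_{ij}$. The first two forms have only terms of degree 0 or 3. The last two have no such terms, so they can be dropped.

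Regard each cubic monomial $x_ix_jx_k$ as an unknown $\lambda_{ijk}$, symmetric in its indices, which may repeat. By the Fact, (A) fails if and only if the linear system
$$\lambda_{iii}=1\quad(i\in V),\qquad \lambda_{ijk}=\lambda_{kii}+\lambda_{kjj}\quad(ij\in E,\ k\in V)\tag{L}$$
is solvable. We show that (L) is solvable if and only if $G$ has an even orientation.

**From a solution to an orientation.** Put $a_{ij}=\lambda_{ijj}$ for all $i,j\in V$. For an edge $ij$, taking $k=i$ in (L) gives $a_{ji}=1+a_{ij}$. So $a$ restricts to an orientation.

For a path $ijk$, the edges $ij$ and $jk$ give two expressions for $\lambda_{ijk}$, namely $a_{ki}+a_{kj}$ and $a_{ij}+a_{ik}$. Since $a_{kj}=1+a_{jk}$, their equality is equivalent to
$$a_{ij}+a_{jk}=1+a_{ik}+a_{ki}.\tag{P}$$
The right side is $0$ when $ik$ is an edge, so every partial 3-cycle has sum $0$. The right side is also symmetric in $i$ and $k$, so the halves $ijk$ and $kli$ of a 4-cycle have equal sums. Hence the orientation is even.

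**From an orientation to a solution.** Let $a$ be an even orientation. Then every 4-cycle has sum $0$, because a chord splits its arcs into two partial 3-cycles.

Extend $a$ to $V\times V$ as follows. For each pair $\{i,k\}$ of distinct nonadjacent vertices that have a common neighbor, choose one such neighbor $m$ and put
$$a_{ik}=a_{im},\qquad a_{ki}=a_{km}.$$
Set all remaining values, including every $a_{ii}$, equal to $1$.

Now (P) holds for every path $ijk$. If $ik$ is an edge, both sides are $0$. Otherwise the right side equals $a_{km}+a_{mi}$, so (P) says that the closed walk $i,j,k,m,i$ has sum $0$. This is true: for $m\ne j$ the walk is a 4-cycle, and for $m=j$ its sum is $1+1$.

Define $\lambda_{ijj}=a_{ij}$ for all $i,j\in V$. For distinct $i,j,k$ with $ij\in E$, define
$$\lambda_{ijk}=a_{ki}+a_{kj}.$$
This is unambiguous, because any two edges within a triple form a path, and (P) says that they give the same value. Set the remaining unknowns to $0$.

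The equations $\lambda_{iii}=1$, and the equations of (L) with $k\notin\{i,j\}$, hold by definition. Those with $k\in\{i,j\}$ say that $a_{ij}+a_{ji}=1$ on edges, which also holds. So $\lambda$ solves (L). ∎

## 3. Consequences

The proof of the theorem is complete. This section records what else the argument gives.

### The path criterion

Here a *2-path* is an undirected path $ijk$ on three distinct vertices. Its edges are $ij$ and $jk$, and its ends may be adjacent.

**Corollary** (Li, Lowenstein and Omar [7, Theorem 1.6]). *$G$ has a degree-one certificate if and only if there is a set $S$ of 2-paths such that*

1. *each edge lies on an even number of paths in $S$;*
2. *each nonadjacent pair is the pair of ends of an even number of paths in $S$;*
3. *an odd number of paths $ijk$ in $S$ have $j<\min(i,k)$ or $j>\max(i,k)$.*

*Proof.* Section 2 shows that there is no certificate exactly when some $a\colon V\times V\to\mathbb F_2$ restricts to an orientation and satisfies (P) on all 2-paths.

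Write $a_{ij}=y_{ij}+\varepsilon_{ij}$ on arcs, and put $z_{ik}=1+a_{ik}+a_{ki}$. Then $z_{ik}=0$ on edges, while $z_{ik}=z_{ki}$ is a free unknown for each nonadjacent pair. Identity (P) becomes
$$y_{ij}+y_{jk}+z_{ik}=\varepsilon_{ij}+\varepsilon_{jk}.$$
This equation is unchanged when the path is reversed. Its right side is $1$ exactly when $j<\min(i,k)$ or $j>\max(i,k)$. The three conditions therefore say that the equations indexed by $S$ add up to $0=1$, and the Fact completes the proof. ∎

### What the certificates detect

A proper coloring $f\colon V\to\mathbb Z_3$ induces an orientation: direct $i\to j$ when $f(j)=f(i)+1$. This is the classical orientation behind winding-number arguments for 3-coloring; see, for example, [6]. In it every triangle is cyclic and every 4-cycle has exactly two forward edges. By (C), a degree-one certificate exists precisely when these requirements cannot be met even after "exactly two" is relaxed to "an even number".

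Condition (C) also settles the standard examples by inspection.

- **Odd wheels have a certificate** (compare [2, Corollary 2.2]). Cyclic triangles force the spokes to point alternately into and out of the hub. This is impossible around an odd rim.
- **The Moser spindle has none** (compare [7]). It consists of two copies of $K_4$ minus an edge that share one vertex, together with one further edge lying on no triangle or 4-cycle. Orient each copy by a 3-coloring, and orient the further edge arbitrarily.
- **Graphs with no 4-cycle as a subgraph have none.** Their triangles are edge-disjoint, so all of them can be oriented cyclically.

## References

[1] D. A. Bayer, *The Division Algorithm and the Hilbert Scheme*, Ph.D. thesis, Harvard University, 1982.

[2] J. A. De Loera, C. J. Hillar, P. N. Malkin and M. Omar, Recognizing graph theoretic properties with polynomial ideals, *Electron. J. Combin.* 17 (2010), R114. arXiv:1002.4435.

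[3] J. A. De Loera, J. Lee, P. N. Malkin and S. Margulies, Hilbert's Nullstellensatz and an algorithm for proving combinatorial infeasibility, *Proc. ISSAC 2008*. arXiv:0801.3788.

[4] J. A. De Loera, P. N. Malkin and P. A. Parrilo, Computation with polynomial equations and inequalities arising in combinatorial optimization. arXiv:0909.0808.

[5] J. A. De Loera, S. Margulies, M. Pernpeintner, E. Riedl, D. Rolnick, G. Spencer, D. Stasi and J. Swenson, Gröbner bases and Nullstellensätze for graph-coloring ideals. arXiv:1410.6806.

[6] Z. Dvořák, D. Král' and R. Thomas, Three-coloring triangle-free graphs on surfaces VI. 3-colorability of quadrangulations. arXiv:1509.01013.

[7] B. Li, B. Lowenstein and M. Omar, Low degree Nullstellensatz certificates for 3-colorability, *Electron. J. Combin.* 23(1) (2016), P1.6. Theorem numbering follows arXiv:1503.04680.

[8] J. Romero Barbosa, *Applied Hilbert's Nullstellensatz for Combinatorial Problems*, thesis, University of Waterloo, 2016. hdl.handle.net/10012/10897.

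[9] J. Romero and L. Tunçel, Graphs with large girth and chromatic number are hard for Nullstellensatz. arXiv:2212.05365.
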